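\documentclass[pra,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\cD}{\mathcal D}
\newcommand{\hD}{\hat{\mathcal D}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title{Scaling and hydrodynamics of the dipole-conserving lattice gas beyond mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ classical particles on $\zz^d$ that hop in pairs while keeping their center of mass fixed. A mean-field closure predicts that such a gas obeys a nonlinear fourth-order diffusion equation with dynamical exponent $z=4+d$. We prove both predictions for the stochastic dynamics itself, provided three-site hops are among the allowed moves. In every dimension and from every initial configuration, the width of the cloud is comparable to its initial width plus $(Nt)^{1/(4+d)}$, until the density has dropped to $\ln N$ particles per site. At densities much larger than $\ln N$, every limit of the rescaled density is a weak solution of the diffusion equation, even for a point source expanding into vacuum. The main tool is a many-body Nash inequality.
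\end{abstract}
\maketitle

\paragraph*{Introduction:}

For independent random walkers, a few lines of algebra lead from the hopping rule to the diffusion equation and to the spreading law $t^{1/2}$. The step is much less obvious when particles can only move cooperatively. The equation for the mean density then fails to close, and the dynamics may come to a halt altogether.

Conservation of the dipole moment is a simple setting in which both problems arise. Small perturbations of a uniform dipole-conserving fluid relax with $z=4$ \cite{gromov,feldmeier}, while dilute systems can freeze \cite{morningstar}. Han, Lake, and Ro \cite{hlr} studied a gas of classical particles hopping in pairs and obtained the nonlinear equation
\begin{equation}\label{eq:hlr}
\p_t\rho=-D\,\p_i\p_j\big(\rho^2\,\p_i\p_j\ln\rho\big).
\end{equation}
Dimensional analysis of \eqref{eq:hlr} gives $z=4+d$ for a finite cloud, in agreement with their simulations in $d=1,2$. Meerson \cite{meerson} then computed the 1d similarity profile numerically and developed a fluctuation theory, and Ref.~\cite{mohanty} extended the derivation to subsystem symmetries. The closest rigorous work we know of is by Mielke, Schlichting, and Stephan \cite{mss}. They obtain \eqref{eq:hlr} on a 1d ring, in a variational sense, as the continuum limit of the \emph{deterministic} rate equations.

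These derivations replace products of occupation numbers by products of their averages, which is a delicate step. On a length scale $\ell$, the current is the difference of two terms that cancel to relative order $\ell^{-2}$, whereas an occupation number has relative variance $1/\rho$. The closure is thus evidently safe only for $\rho\gg\ell^2$. For three-site hops in 1d, Ref.~\cite{hlr} indeed finds an extra term in the current, and can neglect it only when $N\gtrsim\ell^3$.

Here we work with the stochastic gas and make no closure. We prove matching upper and lower bounds with exponent $z=4+d$ in all dimensions, and we derive \eqref{eq:hlr} whenever $\rho\gg\ln N$. In 1d this extends the range from $\ell\lesssim N^{1/3}$ to $\ell\ll N/\ln N$, which is within a logarithm of the scale at which the three-site gas stops spreading. Complete proofs are given in the Supplementary Information (SI).

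\paragraph*{Pair-hopping dynamics:}

Let $\eta_x$ be the number of particles at $x\in\zz^d$, with $\sum_x\eta_x=N\geq2$. Any pair hop that preserves the center of mass $x_{\rm cm}$ has the form
\begin{equation}\label{eq:move}
\{x+u,\;x+v\}\;\leftrightarrow\;\{x,\;x+u+v\}
\end{equation}
for some nonzero lattice vectors $u,v$. We fix a finite set $\cM$ of types $m=(u,v)$, with rate constants $r_m>0$. At each $x$, the forward and backward hops occur at rates $r_mR^+$ and $r_mR^-$, where
\begin{equation}
\begin{aligned}
R^+&=\eta_{x+u}(\eta_{x+v}-\delta_{u,v}),\\
R^-&=\eta_x(\eta_{x+u+v}-\delta_{u,-v}).
\end{aligned}
\end{equation}
In 1d, the types $(1,1)$ and $(1,2)$ are the three-site process $020\leftrightarrow101$ and the four-site process $0110\leftrightarrow1001$ of Ref.~\cite{hlr}.

We assume throughout that $\cM$ contains the three-site move $(e_i,e_i)$ along each lattice axis. Any other moves may be added. Some assumption of this kind is needed for a statement about all initial states. With the four-site process alone, for example, a cloud supported on the even sites never moves, however dense it is.

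\paragraph*{Spreading of a finite cloud:}

We measure the width of the cloud and its concentration by
\begin{equation}
\sigma^2=\frac1N\Big\lan\sum_x|x-x_{\rm cm}|^2\eta_x\Big\ran,\quad Q=\Big\lan\sum_x\eta_x^2\Big\ran .
\end{equation}
Thus $Q/N$ is the mean occupation of the site on which a randomly chosen particle sits. The two relevant lengths are
\begin{equation}
\ell_t=(Nt)^{\frac1{4+d}},\qquad \ell_*=(N/\ln N)^{\frac1d}.
\end{equation}

\begin{theorem}\label{thm:scaling}
There are constants $c,C>0$, depending only on $d$ and on the moves and their rate constants, with the following property. For every $N\geq2$, every initial configuration, and every $t$ with $\ell_t\le\ell_*$,
\begin{equation}\label{eq:width}
c\;\le\;\frac{1+\sigma(t)}{1+\sigma(0)+\ell_t}\;\le\;C.
\end{equation}
If in addition $\ell_t\geq1+\sigma(0)$, then
\begin{equation}\label{eq:height}
\frac{cN}{\ell_t^{d}}\;\le\;\frac2t\int_{t/2}^t\frac{Q(t')}N\,dt'\;\le\;\frac{CN}{\ell_t^{d}}.
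\end{equation}
\end{theorem}

No limit is taken here, and the initial state need not be smooth or close to local equilibrium. Equation \eqref{eq:height} shows that the bulk of the cloud really is diluted, so that \eqref{eq:width} is not produced by a few distant particles or by rare histories.

The time window cannot be enlarged by more than a logarithmic factor in general. Take $d=1$ with only the three-site move, and put all particles at the origin. The forward hop is then the chip-firing rule of Ref.~\cite{chips}. There it is shown that repeated firing ends in a state that does not depend on the order of the firings, and that for $N$ chips at the origin this state lies in $[-N/2,N/2]$. Neither a forward nor a backward hop changes this final state, and every forward hop increases $\sum_xx^2\eta_x$. Hence $\sigma(t)\le N/2$ for all $t$, and \eqref{eq:width} fails once $\ell_t\gg N$.

\paragraph*{Many-body Nash inequality:}

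Let $S$ be the entropy of the $N$-particle distribution and $\cD$ its Dirichlet form, both defined in the SI. They satisfy $dS/dt\geq4\cD$. Our central estimate is that \emph{every} probability distribution on $N$-particle configurations obeys
\begin{equation}\label{eq:nash}
Q\le C\Big(N^{\frac8{4+d}}\,\cD^{\frac d{4+d}}+N\ln N\Big).
\end{equation}
A concentrated gas must therefore produce entropy. The last term cannot be smaller than order $N$, since isolated particles have $\cD=0$ and $Q=N$. Given \eqref{eq:nash}, Theorem~\ref{thm:scaling} follows by adapting Nash's comparison of entropy and moments for linear diffusion \cite{nash}.

To see why \eqref{eq:nash} holds, suppose that the occupation numbers along a line have a \emph{bulge}, meaning that $\eta_y^2$ is appreciably larger than $\eta_{y-k}\eta_{y+k}$. Sending two particles from $y$ to $y\pm k$ then raises the equilibrium weight. If the sites in between are well occupied, this long hop can be assembled from $k^2$ three-site hops. A distribution that favors bulges must vary along such paths, and this forces $\cD$ to be large. The SI shows that a profile cannot drop from high to low density without a bulge of this kind. We use logarithmic densities to make accidental bulges rare.

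\paragraph*{Hydrodynamic limit:}

Now let $N\to\infty$ together with a length $\ell\to\infty$, and write $\lambda=N/\ell^d$ for the typical occupation. The rescaled density is
\begin{equation}
\rho^N_\tau(X)=\lambda^{-1}\eta_{\lfloor\ell X\rfloor}(t),\qquad t=\tau\,\ell^{4+d}/N .
\end{equation}
Let $W$ consist of the vectors $e_i$ and $e_i+e_j$ with $i<j$, and write $\p_u=u\cdot\nabla$.

\begin{theorem}\label{thm:hydro}
Suppose that $(w,w)\in\cM$ for all $w\in W$, and that $\lambda/\ln N\to\infty$. Take initial configurations such that $\rho^N_0$ has bounded second moment and converges weakly to a probability measure $\mu_0$. Then the random fields $\rho^N$ are tight in $L^2_{\rm loc}((0,\infty);L^2(\rr^d))$. Every limit in law $\rho$ almost surely lies in $L^2(0,T;H^1(\rr^d))$ for all $T$, and is a weak solution of
\begin{equation}\label{eq:limit}
\p_\tau\rho=-\sum_{m\in\cM}r_m\,\p_u\p_v\big(\rho^2\,\p_u\p_v\ln\rho\big),\quad\rho_0=\mu_0 .
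\end{equation}
\end{theorem}

By a weak solution we mean that, for all $\phi\in C_c^\infty(\rr^d)$ and almost all $\tau$,
\begin{multline}\label{eq:weak}
\int\phi\,\rho_\tau-\int\phi\,d\mu_0=\sum_mr_m\int_0^\tau\!\!\int\Big[2\,\p_u\rho\;\p_v\rho\;\p_u\p_v\phi\\-\tfrac12\rho^2\,\p_u^2\p_v^2\phi\Big].
\end{multline}
This formulation makes sense where $\rho$ vanishes, and $\mu_0$ may be a point mass. In particular, the theorem yields global weak solutions of \eqref{eq:limit} in every dimension, for any probability measure $\mu_0$ with finite second moment.

In 1d the hypothesis on $\cM$ is just our standing assumption, and \eqref{eq:limit} is Eq.~\eqref{eq:hlr} with $D=\sum_mr_mu^2v^2$. A three-site hop contributes $r$ and a four-site hop contributes $4r$, as found in Ref.~\cite{hlr}. For $d\ge2$, Eq.~\eqref{eq:limit} becomes \eqref{eq:hlr} when $\sum_mr_m(u\cdot Hv)^2=D\,{\rm tr}\,H^2$ for all symmetric matrices $H$. One such choice, with $D=(4d-3)r$, gives rate $r$ to the three-site moves along $e_i$ and $e_i\pm e_j$, rate $2r$ to $(e_i+e_j,e_i-e_j)$, and rate $(8d-14)r$ to $(e_i,e_j)$, where $i<j$.

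The proof avoids a derivative expansion of the current $R^+-R^-$. Mean currents turn out to be nearly additive along paths in configuration space, so the current of a short hop can be traded for that of a hop of length $\epsilon\ell$. The latter is
\begin{equation}
\eta_x(\eta_x-1)-\eta_{x-y}\,\eta_{x+y},\qquad |y|\sim\epsilon\ell,
\end{equation}
whose natural size is $\epsilon^2\lambda^2$. The term linear in $\eta$, which led to the restriction $N\gtrsim\ell^3$, is only of size $\lambda$ and so drops out.

\paragraph*{Discussion:}

We have shown that the exponent $4+d$ and the nonlinear diffusion equation are properties of the stochastic gas, and that they persist far below the densities at which a mean-field closure can be trusted a priori. A joint limit of large volume and large occupation was used earlier by Gess and Heydecker \cite{gh1,gh2} to obtain the porous medium equation from a zero-range process. In that model single particles can always move, and the current is a lattice gradient. Neither simplification is available here.

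Several questions remain open. We do not prove uniqueness for \eqref{eq:limit}, so Theorem~\ref{thm:hydro} gives convergence only along subsequences, and it does not identify the point-source limit with the similarity profile of Ref.~\cite{meerson}. Removing the factor $\ln N$ would require paths that cross occasional empty sites. The gas with four-site hops alone is not covered, since it has a further conserved quantity, the number of particles on each sublattice. Finally, our use of bulges relies on classical statistics, and the bosonic and fermionic gases of Ref.~\cite{hlr} will need a different argument.

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Scaling and hydrodynamics of the dipole-conserving lattice gas beyond mean field:\\[.2cm] Supplementary information}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection*{Contents}
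\begin{itemize}
\item Section \ref{app:setup}: the Dirichlet form and elementary bounds on the entropy.
\item Section \ref{app:reg}: control of the density profile along lattice lines.
\item Section \ref{app:nash}: proofs of the Nash inequality and of Theorem \ref{thm:scaling}.
\item Section \ref{app:hydro}: proof of Theorem \ref{thm:hydro}.
\end{itemize}

\section{Dirichlet form and entropy}\label{app:setup}

Constants $c,C>0$ may change from line to line, but never depend on $N$ or on the distribution. We write $\one_x$ for a single particle at $x$ and $\chi[\cdot]$ for an indicator function.

A \emph{move} $a=(x;u,v)$ is the hop \eqref{eq:move} at a given position. Its rate constant is $r_a$ and its current is $J_a=R_a^+-R_a^-$. In the forward direction it changes $\eta$ by
\[
\Delta_a=\one_x+\one_{x+u+v}-\one_{x+u}-\one_{x+v}.
\]
We call the configuration $\zeta$ of the other $N-2$ particles the \emph{spectator}. The move connects $\zeta_a^+=\zeta+\one_{x+u}+\one_{x+v}$ to $\zeta_a^-=\zeta+\one_x+\one_{x+u+v}$. With $\pi(\eta)=\prod_x1/\eta_x!$, detailed balance reads
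\begin{equation}\label{s:db}
\pi(\zeta)=\pi(\zeta_a^+)R_a^+(\zeta_a^+)=\pi(\zeta_a^-)R_a^-(\zeta_a^-).
\end{equation}
For a function $F$ of the configuration, put $\nabla_aF(\zeta)=F(\zeta_a^+)-F(\zeta_a^-)$. For a probability distribution $p$, put $f=\sqrt{p/\pi}$. We then have
\begin{equation}
\cD_a\equiv\sum_\zeta\pi(\zeta)(\nabla_af)^2,\qquad \cD\equiv\sum_ar_a\cD_a,\qquad \lan J_a\ran=\sum_\zeta\pi(\zeta)\nabla_af^2 .
\end{equation}

For any set $E$ of spectators, the Cauchy--Schwarz inequality gives
\begin{equation}\label{s:cs}
\sum_{\zeta\in E}\pi(\zeta)|\nabla_af^2|\le\sqrt{2\cD_a\Gamma_a(E)},\qquad \Gamma_a(E)\equiv\sum_{\zeta\in E}\pi(\zeta)\big[f^2(\zeta_a^+)+f^2(\zeta_a^-)\big].
\end{equation}
By \eqref{s:db}, $\Gamma_a(E)$ is the sum of the averages of $R^\pm_a$, restricted to the configurations $\zeta^\pm_a$ with $\zeta\in E$. Each $R_a^\pm$ is at most the sum of $\eta_z^2$ over the sites $z$ of the move. Summing over moves gives
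\begin{equation}\label{s:flux}
\sum_a\sum_\zeta\pi(\zeta)|\nabla_af^2|\le C\sqrt{Q\cD}.
\end{equation}

Now let $p=p_t$ be the law of the gas started from a fixed configuration. An observable $\Psi$ evolves according to $\frac d{dt}\lan\Psi\ran=-\sum_ar_a\sum_\zeta\pi(\zeta)\nabla_af^2\,\nabla_a\Psi$. Therefore
\begin{equation}\label{s:obs}
\big|\lan\Psi\ran_t-\lan\Psi\ran_0\big|\le CN\sup_{a,\zeta}|\nabla_a\Psi|\;A(t),\qquad A(t)\equiv\frac1N\int_0^t\sqrt{Q\cD}\,dt'.
\end{equation}

Define $S=-\sum_\eta p\ln[p/(N!\,\pi)]$ and $s=S/N$. This $S$ is the Shannon entropy of the particle positions after the particles are labeled uniformly at random, so $s\ge0$. We will use three facts:
\begin{equation}\label{s:entropy}
\dot s\geq\frac{4\cD}N,\qquad s\le d\ln(1+\sigma)+C,\qquad Q\geq N^2e^{-s-1}.
\end{equation}
The first follows from $\dot S=\sum_ar_a\sum_\zeta\pi(\zeta)\nabla_af^2\,\nabla_a\ln f^2$ and the inequality $(y-y')\ln(y/y')\geq4(\sqrt y-\sqrt{y'})^2$. The second is subadditivity of entropy, combined with the usual bound on the entropy of one particle in terms of its variance. For the third, Jensen's inequality gives
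\[
S\geq\lan\ln (N!\,\pi)\ran\geq N\ln N-N-\Big\lan\sum_x\eta_x\ln\eta_x\Big\ran\geq N\ln N-N-N\ln(Q/N).
\]

Term-by-term differentiation is legitimate for $t>0$. The total jump rate is at most $CN^2$, so the number of jumps has Poisson tails, while a configuration that can be reached in $k$ jumps has $p_t\geq e^{-CN^2t}(ct)^k/k!$.

\section{Regularity of the density profile}\label{app:reg}

In this section $p$ is an arbitrary distribution. We fix a vector $w$ with $(w,w)\in\cM$, and label the sites of a line $\{x+jw\}$ by consecutive integers.

\subsection{The cost of a bulge}

Let $I$ be an interval of $n$ sites on such a line. Let $\cD_I$ be the sum of $\cD_a$ over the moves of type $(w,w)$ inside $I$. Fix $K\geq1$ and $0<\delta\le1$. A pair $\gamma=(y,k)$, with $k\geq1$ and $[y-k,y+k]\subset I$, is a \emph{bulge at level $\Lambda$} if
\begin{equation}\label{s:bulge}
\eta_z\geq\Lambda\ \ (|z-y|<k),\qquad \eta_z\le K\Lambda\ \ (|z-y|\le k),\qquad \eta_y^2\geq(1+\delta)\,\eta_{y-k}\,\eta_{y+k}.
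\end{equation}

\begin{lemma}\label{lem:bulge}
There are constants $c,C$, depending on $K$ and $\delta$, such that for $\Lambda\geq C$,
\begin{equation}
P(I\text{ contains a bulge at level }\Lambda)\le Cn^3\Lambda^{-2}\cD_I+Cn^2e^{-c\Lambda}P(I\text{ is not empty}).
\end{equation}
\end{lemma}

The proof is a canonical path argument \cite{ds}, of the type used for constrained lattice gases in Ref.~\cite{bt}. A union bound over $\gamma$ would lose a factor $n^2$ in the first term and spoil the exponent. We avoid this by choosing $\gamma$ at random, with weights that barely change when a few particles move. This device is the exponential mechanism of Ref.~\cite{mt}.

\medskip
\noindent\emph{Proof:} Let $d_\gamma(\eta)$ be the sup-norm distance on $I$ from $\eta$ to the set of nonnegative real arrays satisfying \eqref{s:bulge}. For a small $\alpha>0$, define
\begin{equation}
\omega_\gamma(\eta)=\frac{e^{-\alpha d_\gamma(\eta)}}{1+\sum_{\gamma'}e^{-\alpha d_{\gamma'}(\eta)}}.
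\end{equation}
Then $\sum_\gamma\omega_\gamma\le1$ always, and $\sum_\gamma\omega_\gamma\geq1/2$ if there is a bulge. Since each $d_\gamma$ is 1-Lipschitz,
\begin{equation}\label{s:lip}
\omega_\gamma(\eta)\le e^{2\alpha\|\eta-\eta'\|_\infty}\,\omega_\gamma(\eta').
\end{equation}

Call $(\eta,\gamma)$ \emph{good} if $d_\gamma(\eta)\le\beta\Lambda$, and let $T_\gamma\eta=\eta+\one_{y-k}-2\,\one_y+\one_{y+k}$. Choose $\beta$ small and $\Lambda$ large, in terms of $K$ and $\delta$. A good pair then has $\eta_z\geq\Lambda/2$ for $|z-y|<k$ and $\eta_z\le2K\Lambda$ for $|z-y|\le k$, and it satisfies
\begin{equation}\label{s:gain}
\frac{\pi(T_\gamma\eta)}{\pi(\eta)}=\frac{\eta_y(\eta_y-1)}{(\eta_{y-k}+1)(\eta_{y+k}+1)}\geq1+\frac\delta2 .
\end{equation}
Fix $\alpha$ so that $q\equiv e^{4\alpha}/(1+\delta/2)<1$, and set
\begin{equation}
\Sigma=\sum_{\rm good}p(\eta)\,\omega_\gamma(\eta),\qquad Y=n^2e^{-\alpha\beta\Lambda}P(I\text{ is not empty}),\qquad Z=\sum_{\rm good}\pi(\eta)\,\omega_\gamma(\eta)\big[f(T_\gamma\eta)-f(\eta)\big]^2.
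\end{equation}
The sum of $p\,\omega_\gamma$ over all pairs with $I$ nonempty is at most $\Sigma+Y$. The probability of a bulge is therefore at most $2(\Sigma+Y)$.

The map $T_\gamma$ is injective and leaves $I$ nonempty, so \eqref{s:lip} and \eqref{s:gain} give
\[
\sum_{\rm good}\pi(\eta)\,\omega_\gamma(\eta)f(T_\gamma\eta)^2\le q(\Sigma+Y).
\]
By Minkowski's inequality, $\sqrt\Sigma\le\sqrt Z+\sqrt{q(\Sigma+Y)}$. Hence $\Sigma\le C(Y+Z)$, and it remains to bound $Z$.

Write $\Delta_z=\one_{z-1}-2\,\one_z+\one_{z+1}$. The long hop decomposes as
\begin{equation}\label{s:path}
\one_{y-k}-2\,\one_y+\one_{y+k}=\sum_{i=0}^{k-1}\sum_{j=0}^{k-1}\Delta_{y+i-j}.
\end{equation}
We perform these $k^2$ hops in lexicographic order of $(i,j)$. The first $i$ complete rows add up to $\one_{y+i}-\one_y-\one_{y+i-k}+\one_{y-k}$, and an incomplete row also telescopes to four terms. Every partial sum thus has $\ell^1$ norm at most $8$. Moreover, only sites with $|z-y|<k$ ever lose particles.

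For a good pair, each step is therefore allowed. Its spectator $\zeta$ is obtained from $\eta$ by adding $h\le4$ particles and removing $h+2$ particles from interior sites. It follows that
\begin{equation}
\frac{\pi(\zeta)}{\pi(\eta)}\geq\frac{(\Lambda/4)^{h+2}}{(3K\Lambda)^h}\geq c\Lambda^2,\qquad\omega_\gamma(\eta)\le C\omega_\gamma(\zeta).
\end{equation}
For fixed $\gamma$ and a fixed step, the map $\eta\mapsto\zeta$ is a translation and hence injective. A given $\Delta_z$ occurs at most $k$ times in \eqref{s:path}. Applying Cauchy--Schwarz along the path, we find
\begin{equation}
Z\le\frac{Cn^3}{\Lambda^2}\sum_z\sum_\zeta\pi(\zeta)\,(\nabla_zf)^2\sum_\gamma\omega_\gamma(\zeta)\le\frac{Cn^3}{\Lambda^2}\cD_I,
\end{equation}
where $\nabla_z$ refers to the three-site move centered at $z$. \qed

\subsection{Oscillations along a line}

Let $\overline\eta_b(x)$ and $\underline\eta_b(x)$ be the largest and smallest occupations on the segment $\{x+jw:|j|\le b\}$.

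\begin{lemma}\label{lem:osc}
For $0<\theta<1$ there is a constant $C_\theta$ such that, for all integers $1\le b\le N$ and all $\Lambda\geq C_\theta\ln N$,
\begin{equation}
\Big\lan\#\big\{x\in\zz^d:\ \overline\eta_b(x)\geq\Lambda,\ \ \underline\eta_b(x)\le(1-\theta)\,\overline\eta_b(x)\big\}\Big\ran\le C_\theta\,\frac{b^4\cD+1}{\Lambda^2}.
\end{equation}
\end{lemma}

\noindent\emph{Proof:} We may assume $\Lambda\le N$. Consider the sites $x$ whose segment of radius $R$ contains a bulge at one of the levels $2^j\Lambda'$, $j\geq0$. Each move and each particle belongs to at most $2R+1$ such segments. By Lemma \ref{lem:bulge}, the expected number of these sites is at most
\begin{equation}\label{s:count}
C\big(R^4\cD/\Lambda'^2+R^3Ne^{-c\Lambda'}\big).
\end{equation}

We first count large drops, for arbitrary $b\geq1$. Suppose that $\overline\eta_b(x)\geq\Lambda$ and $\underline\eta_b(x)\le\overline\eta_b(x)/40$. Let $i\geq0$ be the first integer for which $b'=3^ib$ satisfies $\overline\eta_{3b'}(x)\le10\,\overline\eta_{b'}(x)$. Such an $i$ exists because occupations are at most $N$. Then $M\equiv\overline\eta_{b'}(x)\geq10^i\Lambda$.

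Pick $y$ within $b'$ of $x$ with $\eta_y=M$. Let $k$ be the distance from $y$ to the nearest site on the line with $\eta\le M/40$, so that $1\le k\le2b'$. The interior of $[y-k,y+k]$ has occupations above $M/40$, the whole interval has occupations at most $10M$, and $\eta_{y-k}\eta_{y+k}\le M^2/4$. Thus $(y,k)$ is a bulge with $K=800$ and $\delta=1$. It lies within $3b'$ of $x$, and its level can be taken to be $2^j10^i\Lambda/40$ for some $j\geq0$. By \eqref{s:count}, the expected number of such $x$ is at most
\begin{equation}\label{s:drop}
C\sum_{i\geq0}\Big[\frac{81^i}{100^i}\,\frac{b^4\cD}{\Lambda^2}+27^ib^3Ne^{-c10^i\Lambda}\Big]\le C\Big[\frac{b^4\cD}{\Lambda^2}+b^3Ne^{-c\Lambda}\Big].
\end{equation}

Now let $x$ be as in the statement of the lemma. Put $L=\lceil8/\theta\rceil$ and $R=(2L+1)b$. If $\underline\eta_R(x)\le\overline\eta_R(x)/40$, then $x$ is counted by \eqref{s:drop} with $R$ in place of $b$.

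Otherwise, let $y$ and $z$ be sites where $\overline\eta_b(x)$ and $\underline\eta_b(x)$ are attained, and set $g_j=\ln\eta_{z+j(y-z)}$ for $0\le j\le L$. All of these sites lie within $R$ of $x$. The first increment $g_1-g_0$ is at least $\theta$, while the average increment is less than $(\ln40)/L<\theta/2$. Some second difference of $g$ is therefore at most $-\theta/(2L)$. This is a bulge with $K=80$ and $\delta=\theta/(2L)$, at one of the levels $2^j\Lambda/40$, and so $x$ is counted by \eqref{s:count}.

Finally, $b^3Ne^{-c\Lambda}\le N^{-2}\le\Lambda^{-2}$ when $C_\theta$ is large enough. \qed

\section{Nash inequality and the spreading law}\label{app:nash}

\begin{proposition}
For every distribution $p$ and every $\Lambda\geq C\ln N$,
\begin{equation}\label{s:tail}
\Big\lan\sum_x\eta_x^2\,\chi[\eta_x\geq\Lambda]\Big\ran\le C\big[(N/\Lambda)^{4/d}\,\cD+\ln N\big].
\end{equation}
Consequently the inequality \eqref{eq:nash} holds.
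\end{proposition}

\noindent\emph{Proof:} Assume $\Lambda\le N$. Let $\Omega=\{x:\eta_x\geq\Lambda\}$ and $b=\lceil(2^{d+1}N/\Lambda)^{1/d}\rceil\le N$. Let $\Omega_i$ be the set counted in Lemma \ref{lem:osc} for direction $e_i$, level $2^{-d}\Lambda$, and $\theta=1/2$.

Given $y\in\{-b,\dots,b\}^d$, walk from $x\in\Omega$ to $x+y$ along one axis after another. If $\eta_{x+y}<2^{-d}\Lambda$, there is a first leg $i$ that ends at an occupation below $2^{-i}\Lambda$, and this leg starts in $\Omega_i$. Thus
\[
|\Omega|\le\#\{x\in\Omega:\eta_{x+y}\geq2^{-d}\Lambda\}+\sum_i|\Omega_i|.
\]
At most $2^dN/\Lambda$ sites have occupation $2^{-d}\Lambda$ or more, so the first term on the right averages over $y$ to at most $|\Omega|/2$. Lemma \ref{lem:osc} now gives
\[
\lan|\Omega|\ran\le C\Lambda^{-2}\big[(N/\Lambda)^{4/d}\cD+1\big].
\]
Summing over the levels $2^j\Lambda\le N$ proves \eqref{s:tail}.

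Sites with $\eta_x<\Lambda$ contribute at most $\Lambda N$ to $Q$. Choosing $\Lambda=\max\{C\ln N,\,(N^{4/d-1}\cD)^{d/(4+d)}\}$ gives \eqref{eq:nash}. \qed

\bigskip
\noindent\emph{Proof of Theorem \ref{thm:scaling}:} We start with the lower bound. As long as $e^s\le cN/\ln N$ with $c$ small, the last term in \eqref{eq:nash} is less than half of $N^2e^{-s-1}$. Equations \eqref{eq:nash} and \eqref{s:entropy} then imply $\cD\geq cN^2e^{-s(4+d)/d}$, and hence $\frac d{dt}e^{s(4+d)/d}\geq cN$. Since $s$ is nondecreasing, we conclude that
\begin{equation}\label{s:lower}
c\,\ell_t\le e^{s(t)/d}\le C[1+\sigma(t)]\qquad(\ell_t\le\ell_*).
\end{equation}

Next we bound $A(t)$. We have $\cD\le N\dot s/4=N^2\ell_t^{-4-d}\,t\dot s/4$, and $N\ln N\le N^2\ell_t^{-d}$ in our time window. Equation \eqref{eq:nash} therefore gives $Q\le CN^2\ell_t^{-d}(1+t\dot s)$, so that
\[
N^{-1}\sqrt{Q\cD}\le C\ell_t^2\,(t^{-1}+\dot s).
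\]
We integrate this by parts. By \eqref{s:lower}, $s(t)-s(t')\le d\ln\{[1+\sigma(t)]/\ell_{t'}\}+C$, and so
\begin{equation}\label{s:A}
A(t)\le C\ell_t^2+C\int_0^t[s(t)-s(t')]\,d(\ell_{t'}^2)\le C\ell_t^2\Big[1+\frac{1+\sigma(t)}{\ell_t}\Big]\le C\ell_t\,[1+\sigma(t)].
\end{equation}

Now apply \eqref{s:obs} to $\Psi=N^{-1}\sum_x|x-x_{\rm cm}|^2\eta_x$, for which $|\nabla_a\Psi|=2|u\cdot v|/N$. This gives
\begin{equation}
|\sigma(t)^2-\sigma(0)^2|\le C\ell_t\,[1+\sigma(t)].
\end{equation}
It follows that $1+\sigma(t)\le C[1+\sigma(0)+\ell_t]$. Together with \eqref{s:lower}, it also follows that $\sigma(0)+\ell_t\le C[1+\sigma(t)]$. This proves \eqref{eq:width}.

If $\ell_t\geq1+\sigma(0)$, then \eqref{eq:width} and \eqref{s:lower} show that $|s(t')-d\ln\ell_t|\le C$ for $t/2\le t'\le t$. The lower bound in \eqref{eq:height} is now the last inequality of \eqref{s:entropy}. The first inequality of \eqref{s:entropy} shows that the time average of $\cD$ over $[t/2,t]$ is at most $CN/t=CN^2\ell_t^{-4-d}$. Averaging \eqref{eq:nash} with Jensen's inequality gives the upper bound. \qed

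\section{Derivation of the hydrodynamic limit}\label{app:hydro}

We now adopt the hypotheses of Theorem \ref{thm:hydro} and fix a final time $T$, on which constants may depend. Since $\ell/\ell_*\to0$, Theorem \ref{thm:scaling} applies for $\tau\le T$ once $N$ is large. Put $\hD=\ell^4\cD/(\lambda N)$, so that $\hD\,d\tau=\cD\,dt/N$. From \eqref{eq:nash}, \eqref{s:entropy}, and \eqref{s:lower} we obtain
\begin{equation}\label{s:apriori}
Q\le C\lambda N(1+\hD),\qquad\int_{\tau_0}^T\hD\,d\tau\le C_{\tau_0}\quad(\tau_0>0).
\end{equation}
The first bound holds for every distribution $p$. So do the estimates in the next two subsections, for $N$ larger than a threshold that does not depend on $p$.

\subsection{Regular sites}

We first relate an arbitrary move to three-site moves. Represent $\one_x$ by the Laurent monomial $\xi^x$, so that $\Delta_{(0;u,v)}=(\xi^u-1)(\xi^v-1)$. Each $\xi^u-1$ is an integer combination of translates of the $\xi_i-1$. Furthermore,
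\begin{equation}
2\xi_i(\xi_i-1)(\xi_j-1)=(\xi_i\xi_j-1)^2-(\xi_i-1)^2-\xi_i^2(\xi_j-1)^2 .
\end{equation}
Hence, for each $m=(u,v)\in\cM$, the vector $2\Delta_{(0;u,v)}$ is a signed sum of translates of three-site moves along directions in $W$. We fix one such relation for each $m$, taking the trivial one when $m=(w,w)$ with $w\in W$. Let $2c_{mw}$ be the net number of terms in direction $w$. Pairing the relation with a quadratic function shows that
\begin{equation}\label{s:polar}
u\cdot Hv=\sum_{w\in W}c_{mw}\;w\cdot Hw\qquad\text{for all symmetric }H.
\end{equation}

Fix small numbers $\theta,\epsilon>0$, and let $b=\lfloor\epsilon\ell\rfloor$. Let $V$ be the union of the segments $\{jw:|j|\le2b\}$, $w\in W$, and a fixed cube centered at the origin. We take the cube large enough to contain all differences between the sites that occur in any one of the above relations. Call $x$ \emph{regular} in $\eta$ if
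\begin{equation}
\eta_x\geq\epsilon^3\lambda\qquad\text{and}\qquad|\eta_{x+z}-\eta_x|\le\theta\eta_x\ \text{ for all }z\in V.
\end{equation}
We claim that, for large $N$,
\begin{equation}\label{s:B}
B\equiv\Big\lan\sum_x\eta_x^2\,\chi[x\text{ is not regular}]\Big\ran\le C_\theta\,\epsilon^3\lambda N(1+\hD).
\end{equation}

Sites with $\eta_x<\epsilon^3\lambda$ contribute at most $\epsilon^3\lambda N$. By \eqref{s:tail}, sites with $\eta_x\geq\epsilon^{-d}\lambda$ contribute at most $C(\epsilon^4\lambda N\hD+\ln N)$. The remaining occupations fall into $O(\ln\epsilon^{-1})$ ranges $[\Lambda,2\Lambda)$, each with $\Lambda\gg\ln N$.

Consider an irregular site in one of these ranges. If regularity fails on a segment, then the site is counted by Lemma \ref{lem:osc}, with radius $2b$ and tolerance $\theta/2$. If it fails in the cube, join $x$ to the offending site by at most $d$ legs along the axes. One of the legs then starts at a site counted by Lemma \ref{lem:osc}, with level $\Lambda/2$ and tolerance $\theta/(4d)$. Each range therefore contributes at most $C_\theta(b^4\cD+1)\le C_\theta(\epsilon^4\lambda N\hD+1)$, and \eqref{s:B} follows.

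\subsection{Additivity of currents}

For $y\neq0$, let $J_x^y=\eta_x(\eta_x-1)-\eta_{x-y}\eta_{x+y}$ be the current of the long hop, and set $J^0_x=0$. We write $a+x$ for the move $a$ translated by $x$.

\begin{lemma}\label{lem:add}
Let $a_1,\dots,a_n$ be allowed moves and $\varsigma_i=\pm1$ signs such that $\sum_i\varsigma_i\Delta_{a_i}=\one_{-y}-2\,\one_0+\one_y$, where $y=0$ is permitted. Suppose that the partial sums have $\ell^1$ norm bounded by a fixed constant. Suppose also that the origin and all sites of the moves lie in a set $U$ with $U-U\subset V$. Then, for large $N$,
\begin{equation}
\sum_x\Big|\lan J_x^y\ran-\sum_i\varsigma_i\lan J_{a_i+x}\ran\Big|\le Cn\sqrt{\cD\,(\theta^2Q+B)}+CB\,\chi[y\neq0].
\end{equation}
\end{lemma}

\noindent\emph{Proof:} Let $G_x$ be the set of configurations with $\min_{x+U}\eta\geq\epsilon^3\lambda/2$ and $\max_{x+U}\eta\le(1+4\theta)\min_{x+U}\eta$. Starting from $\eta\in G_x$, we can perform the signed moves $a_i+x$ in order. The spectator of step $i$ is $\zeta_i=\eta+\nu_i$, where $\nu_i$ is a vector of bounded $\ell^1$ norm that does not depend on $\eta$. Telescoping gives
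\begin{equation}\label{s:tele}
f^2(\eta)-f^2(\eta+\one_{x-y}-2\,\one_x+\one_{x+y})=\sum_i\varsigma_i\nabla_{a_i+x}f^2(\zeta_i).
\end{equation}
The occupations on $x+U$ are large and nearly equal, and $\zeta_i$ has two particles fewer than $\eta$. Therefore $\pi(\eta)\,\eta_x(\eta_x-1)=\pi(\zeta_i)[1+O(\theta)]$.

Multiply \eqref{s:tele} by $\pi(\eta)\,\eta_x(\eta_x-1)$ and sum over $\eta\in G_x$. The left side becomes $\lan J_x^y\ran$ and the right side becomes $\sum_i\varsigma_i\lan J_{a_i+x}\ran$, up to two kinds of error. The first comes from the factors $1+O(\theta)$. By \eqref{s:flux}, it sums over $x$ to at most $Cn\theta\sqrt{Q\cD}$.

The second comes from the spectators $\zeta$ that are missing from the sums, because they do not arise from any $\eta\in G_x$. For such a $\zeta$, every site of $x+U$ is irregular in both $\zeta^+$ and $\zeta^-$. Indeed, if one site of $x+U$ were regular in either configuration, then any bounded modification of that configuration would belong to $G_x$. By \eqref{s:cs}, the missing terms of each step thus sum over $x$ to at most $C\sqrt{\cD B}$. On the left side, which vanishes identically if $y=0$, we use $|\nabla f^2|\le f^2(\zeta^+)+f^2(\zeta^-)$ to bound the missing terms by $CB$. \qed

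\medskip
For a bounded Lipschitz function $g$, define the rescaled currents
\begin{equation}
\cJ_m(g)=\frac{\ell^2}{\lambda N}\sum_xg(x/\ell)\,J_{(x;u,v)},\qquad\cK_w(g)=\frac{\ell^2}{b^2\lambda N}\sum_xg(x/\ell)\,J_x^{bw}.
\end{equation}
We use Lemma \ref{lem:add} in two ways. With $y=0$ and the relation chosen above for $m$, it compares $\cJ_m$ with $\sum_wc_{mw}\cJ_{(w,w)}$. With $y=bw$ and the $b^2$ moves of \eqref{s:path}, it compares $\cJ_{(w,w)}$ with $\cK_w$.

In both cases the argument of $g$ has to be shifted by $O(\epsilon)$. By \eqref{s:flux} and \eqref{s:apriori}, this costs at most $C\epsilon(1+\hD)$. Inserting \eqref{s:apriori} and \eqref{s:B} into the lemma, we arrive at
\begin{equation}\label{s:static}
|\lan\Phi\ran|\le\kappa\,(1+\hD),\qquad\Phi\equiv\cJ_m(g)-\sum_wc_{mw}\cK_w(g),\qquad\kappa=C\theta+C_\theta\epsilon .
\end{equation}
The constants depend on $g$ only through its supremum and its Lipschitz constant. From now on we let $\theta=\theta(\epsilon)$ tend to zero so slowly that $\kappa\to0$ as $\epsilon\to0$.

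\subsection{Replacement along trajectories}

The estimate \eqref{s:static} concerns averages, but it holds for all $p$. The standard combination of the entropy inequality with the Feynman--Kac formula \cite{kl} then turns it into a statement about trajectories. For $0<\tau_0<\tau_1\le T$, we claim that
\begin{equation}\label{s:dynamic}
\EE\Big|\int_{\tau_0}^{\tau_1}\Phi\,d\tau\Big|\le C_{\tau_0}\kappa .
\end{equation}

Some care is needed because $\pi$ is not normalizable. Let $\tilde\pi=N!\,\ell^{-dN}\pi$ and $h(\eta)=\exp(-\sum_x\eta_x|x|^2/\ell^2)$, so that $\sum_\eta\tilde\pi h^2\le C^N$. Define a finite measure $\mathbb Q$ on paths by starting the dynamics from $\tilde\pi$ at time $\tau_0$, and weighting each path by $h(\eta_{\tau_0})h(\eta_{\tau_1})$. The relative entropy of the true path law with respect to $\mathbb Q$ is
\[
-S(\tau_0)+Nd\ln\ell-\lan\ln h\ran_{\tau_0}-\lan\ln h\ran_{\tau_1}.
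\]
By \eqref{s:lower} and \eqref{eq:width}, this is at most $C_{\tau_0}N$.

The generator $\mathcal L$ in the time $\tau$ is bounded and self-adjoint on $L^2(\tilde\pi)$, and its Dirichlet form is $N\hD$. By \eqref{s:static}, the spectrum of $\mathcal L\pm N\Phi/\kappa$ lies below $N$. The Feynman--Kac formula therefore gives
\[
\int \exp\Big(\pm\frac N\kappa\int_{\tau_0}^{\tau_1}\Phi\,d\tau\Big)\,d\mathbb Q\le C^Ne^{NT}.
\]
Applying the entropy inequality to $N|\int\Phi\,d\tau|/\kappa$ proves \eqref{s:dynamic}.

\subsection{Passage to the limit}

\subsubsection{Tightness}

If $x$ or $x+je_i$ is regular and $|j|\le2b$, then the two occupations differ by at most $\theta$ times the regular one. Hence
\[
\Big\lan\sum_x(\eta_{x+je_i}-\eta_x)^2\Big\ran\le2\theta^2Q+2B.
\]
Let $\varphi_\epsilon$ be a smooth mollifier supported in $|X|\le\epsilon$. From \eqref{s:apriori} and \eqref{s:B} we get, for large $N$,
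\begin{equation}\label{s:space}
\EE\int_{\tau_0}^T\|\rho^N-\rho^N*\varphi_\epsilon\|_2^2\,d\tau\le C_{\tau_0}\kappa .
\end{equation}

To control the time dependence, condition on the configuration at time $\tau$ and apply \eqref{s:obs} to $\Psi=|\int\phi\,(\rho^N-\rho^N_\tau)|$. This observable has $|\nabla_a\Psi|\le C\|\nabla^2\phi\|_\infty/(N\ell^2)$. Equations \eqref{s:A} and \eqref{eq:width} then give
\begin{equation}\label{s:time}
\EE\Big|\int\phi\,(\rho^N_{\tau'}-\rho^N_\tau)\Big|\le C\|\nabla^2\phi\|_\infty\,(\tau'-\tau)^{\frac1{4+d}},\qquad0\le\tau\le\tau'\le T.
\end{equation}

For fixed $\epsilon$, the fields $\rho^N*\varphi_\epsilon$ are uniformly bounded and uniformly Lipschitz in $X$. They have uniformly small spatial tails in mean by \eqref{eq:width}, and they are equicontinuous in time in mean by \eqref{s:time}. The Kolmogorov--Riesz criterion shows that they are tight in $L^2([\tau_0,T]\times\rr^d)$. By \eqref{s:space}, so are the fields $\rho^N$.

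Let $\rho$ be a limit in law along a subsequence. It is nonnegative, and it has unit mass for almost all $\tau$ because the second moments are bounded.

\subsubsection{Regularity of the limit}

The term of $J_x^{bw}$ that is linear in $\eta$ contributes $O(\epsilon^{-2}\lambda^{-1})$ to $\cK_w(g)$, which vanishes as $N\to\infty$. At fixed $\epsilon$, the quantity $\cK_w(g)$ therefore converges, jointly with $\rho^N$ and in $L^1_{\rm loc}(d\tau)$, to
\begin{equation}\label{s:K}
\cK_w^\epsilon(g)=\frac1{\epsilon^2}\int g\,(\rho^2-\rho_+\rho_-)=\frac1{2\epsilon^2}\int g\,\big[(\rho_+-\rho_-)^2-(\rho_+^2-2\rho^2+\rho_-^2)\big],
\end{equation}
where $\rho_\pm(X)=\rho(X\pm\epsilon w)$. For $g=1$ this equals $\|\rho_+-\rho_-\|_2^2/(2\epsilon^2)$.

By \eqref{s:flux} and \eqref{s:A}, we have $\int_0^T|\lan\cJ_{(w,w)}(1)\ran|\,d\tau\le C\ell^{-2}A\le C$. Combining this with \eqref{s:static}, \eqref{s:apriori}, and Fatou's lemma gives
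\[
\EE\int_{\tau_0}^T\cK^\epsilon_w(1)\,d\tau\le C+C_{\tau_0}\kappa.
\]
Letting $\epsilon\to0$ and then $\tau_0\to0$, we find $\EE\int_0^T\|\nabla\rho\|_2^2\,d\tau<\infty$. The ordinary Nash inequality gives $\|\rho\|_2^2\le C(1+\|\nabla\rho\|_2^2)$ for a probability density. Thus $\rho\in L^2(0,T;H^1)$ almost surely.

For smooth and compactly supported $g$, we can now let $\epsilon\to0$ in \eqref{s:K}, after moving the second difference onto $g$. Using \eqref{s:polar}, we obtain
\begin{equation}\label{s:Klimit}
\sum_wc_{mw}\cK_w^\epsilon(g)\longrightarrow\int\Big[2g\,\p_u\rho\,\p_v\rho-\tfrac12\rho^2\,\p_u\p_vg\Big]\qquad\text{in }L^1(0,T),\text{ almost surely}.
\end{equation}

\subsubsection{The weak equation}

Take $\phi\in C_c^\infty(\rr^d)$. The drift of $\int\phi\,\rho^N_\tau$ is exactly $\sum_mr_m\cJ_m(g_m^\ell)$, where $g_m^\ell$ is a second difference quotient of the cell averages of $\phi$. These functions have bounded Lipschitz constants and converge uniformly to $\p_u\p_v\phi$. Each jump changes $\int\phi\,\rho^N$ by $O(N^{-1}\ell^{-2})$. By \eqref{s:apriori}, the martingale part on $[\tau_0,T]$ therefore has variance at most $C_{\tau_0}/N$. Equation \eqref{s:dynamic} now yields
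\begin{equation}
\EE\Big|\int\phi\,(\rho^N_{\tau_1}-\rho^N_{\tau_0})-\int_{\tau_0}^{\tau_1}\sum_{m,w}r_mc_{mw}\cK_w(g_m^\ell)\,d\tau\Big|\le C_{\tau_0}\big(\kappa+N^{-1/2}\big).
\end{equation}

Integrate this over $\tau_0<\tau_1$ in a compact subset of $(0,T]$. Let $N\to\infty$ and then $\epsilon\to0$, using Fatou's lemma and \eqref{s:Klimit}. We conclude that the two sides of \eqref{eq:weak} differ, for almost all $\tau$, by a random constant that does not depend on $\tau$.

This constant is zero. The right side of \eqref{eq:weak} tends to zero as $\tau\to0$, because $\rho\in L^2(0,T;H^1)$. The left side tends to zero in mean, by \eqref{s:time} with initial time $0$. Taking a countable dense family of test functions $\phi$ completes the proof of Theorem \ref{thm:hydro}. \qed

\end{document}
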